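# Bispectral elliptic rational functions of Tratnik type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groenevelt and Wagenaar constructed multivariate biorthogonal rational functions that are nested products of ${}_4\varphi_3$ series. We lift them to nested products of elliptic ${}_{12}V_{11}$ series. In $M$ variables the new family has $M+1$ additional parameters. We prove discrete and continuous biorthogonality, and explicit generalized eigenvalue equations in both the variables and the degrees. In the finite case the equations characterize the functions. A single limit of the family gives both the Groenevelt–Wagenaar functions and the Gasper–Rahman multivariable Askey–Wilson polynomials.

## 1. Introduction

**Known results.** Using $U_q(\mathfrak{sl}_2)$, Groenevelt and Wagenaar [GW] proved biorthogonality and generalized eigenvalue problems (GEVPs) for nested products of rational ${}_4\varphi_3$ functions.

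In one variable, their functions are limits of Wilson's ${}_{10}\varphi_9$ functions [W]. These in turn are limits of the elliptic functions of Spiridonov and Zhedanov [SZ, S2]. Algebraic interpretations at these higher levels, in one variable, are given in [R1] and [C+].

Nested products go back to Tratnik [T]. Their Askey–Wilson version is due to Gasper and Rahman [GR], and its bispectrality to Iliev [I]. The recent extensions [BC, GL] are built from $q$-Racah polynomials and from Ruijsenaars' function, so they stay at the Askey–Wilson level. The multivariate elliptic systems of Rains [Ra] and Rosengren [R3] are different families, attached to root systems.

To my knowledge, no bispectral nested family in several variables was known at the elliptic level, or even at Wilson's level.

**What is new.** We construct such a family in any number of variables. It improves on [GW] as follows.

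- It has an elliptic nome and one further free parameter per variable. The compact and non-compact functions of [GW] are both limits (Proposition 7).
- Each function depends on $M+1$ coordinates. Biorthogonality holds after freezing *any one* of them. In the limit, freezing the first gives the functions of [GW], and freezing the last gives those of [GR].
- For non-integer spins, biorthogonality holds for a chain of elliptic beta integrals.
- There are $2M$ difference equations and $M$ recurrences. In the finite case, $M$ of the difference equations determine each function up to a scalar.

We do not lift the infinite discrete measure or the particle-system application of [GW].

**Credit for the method.** The one-site ingredients are essentially known, and we prove them in the form needed. The bases and their duality come from Rosengren [R1, R2]. The operator $L$ is Sklyanin's, in the factorized form of [Z, R1]. The functions $\psi$ are vacuum vectors as in [Z]. Propagating a null vector along a chain is Baxter's idea [B].

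## 2. Definitions and main theorem

### Notation and quoted results

Let $\mathbb N=\{0,1,\dots\}$. Fix $0<q<1$ and $0\le p<1$, with $q^k\ne p^l$ for all positive integers $k,l$. Put
$$\theta(z)=\prod_{i\ge0}(1-p^iz)(1-p^{i+1}/z),\qquad \Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},$$
$$[a]=q^{-a/2}\theta(q^a),\qquad G(a)=q^{-a(a-1)/4}\,\Gamma(q^a),\qquad [a]_k=\frac{G(a+k)}{G(a)}\quad(k\in\mathbb C).$$
Then $[-a]=-[a]$ and $G(a+1)=[a]G(a)$. For $k\in\mathbb N$,
$$[a]_k=[a]\cdots[a+k-1]=(-1)^k[1-a-k]_k,\qquad [a]_{-k}=(-1)^k/[1-a]_k.\tag{1}$$
A sign $\pm$ inside an argument means the product over both signs.

We use three classical results.

**Weierstrass' identity.** There are even entire functions $\phi_1,\phi_2$ with $[a\pm b]=\phi_1(a)\phi_2(b)-\phi_2(a)\phi_1(b)$. Put $\Lambda=\phi_1/\phi_2$. Let $V_N$ be the $(N+1)$-dimensional space of homogeneous polynomials of degree $N$ in $\phi_1,\phi_2$. Then
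$$[a\pm b]f(z)=[z\pm b]f(a)-[z\pm a]f(b)\qquad(f\in V_1).\tag{2}$$
An equivalent form is that, for $a_1+a_2+a_3+a_4=0$,
$$\prod_{i}[a_i+z]-\prod_{i}[a_i-z]=[2z][a_1+a_2][a_1+a_3][a_1+a_4].\tag{3}$$

**The Frenkel–Turaev sum** [FT], in the binomial form of [R1]:
$$[a\pm z]_k=\sum_{m=0}^k\frac{[1]_k\,[a-c]_m[a+c+k-m]_m[a-b]_{k-m}[a+b+m]_{k-m}}{[1]_m[1]_{k-m}\,[b-c+m-k]_m[c-b-m]_{k-m}[b+c]_k}\,[b\pm z]_m[c\pm z]_{k-m}.\tag{4}$$

**Spiridonov's beta integral** [S1]. For $p>0$ and $t_1\cdots t_6=pq$,
$$\frac{(p;p)_\infty(q;q)_\infty}{2\prod_{i<j}\Gamma(t_it_j)}\oint\frac{\prod_{i=1}^6\Gamma(t_iz^{\pm1})}{\Gamma(z^{\pm2})}\frac{dz}{2\pi iz}=1.\tag{5}$$
The contour encloses the points $t_ip^{\mathbb N}q^{\mathbb N}$ and excludes their reciprocals.

Parameters are always *generic* subject to the stated constraints. That is, no theta or gamma factor is zero or infinite unless the constraints force it.

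### One site

Given $N$, put $n=N/4$ and
$$\psi^v_{g,g'}(z)=\frac{G(\frac12+v+n\pm g'\pm z)}{G(\frac12+v-n\pm g\pm z)},\qquad K(z,t)=\big[t+\tfrac{1-N}2\pm z\big]_N.$$
If $g'=g+y-N/2$, then
$$\psi^v_{g,g'}(z)=[\tfrac12+v-n+g\pm z]_y\,[\tfrac12+v-n-g\pm z]_{N-y}.\tag{6}$$

Let $h'=h+k-N/2$ with $k\in\mathbb N$, where $k\le N$ if $N\in\mathbb N$. With $w=u+n-h$, define the functional
$$\mu^u_{h,h'}(f)=\sum_{m=0}^kC_mf(w-m),$$
$$C_m=\frac{[2u-\frac N2]_k[2h+1]_k}{[1-2w]_k[-N]_k}\cdot\frac{[2m-2w]}{[-2w]}\,\frac{[-2w]_m[-2u-\frac N2]_m[h-\frac N2\pm h']_m}{[1]_m[2h+1]_m[1+h-2u\pm h']_m}.\tag{7}$$
Finally, put
$$\nu_k(u,h)=\frac{[1]_k[2h+k-N]_k}{[1+N-k]_k}\,[-2h-k]_{N-k}\,[-2u-\tfrac N2]_N.$$

### The functions

Fix $M\ge1$ and parameters $h_0$ and $N_j,u_j,v_j$ for $1\le j\le M$. Objects at site $j$ use $N=N_j$. There are two regimes.

- **(F)** All $N_j$ are positive integers, and $\mathcal X=\prod_j\{0,\dots,N_j\}$.
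- **(I)** All $N_j$ are generic complex numbers, and $\mathcal X=\mathbb N^M$.

For $x\in\mathcal X$ put
$$X_j=x_1+\dots+x_j,\qquad h_j=h_j(x)=h_0+\sum_{i\le j}(x_i-N_i/2).$$
For $g=(g_0,\dots,g_M)$ define
$$F_x(g)=\prod_{j=1}^M\mu^{u_j}_{h_{j-1},h_j}\big(\psi^{v_j}_{g_{j-1},g_j}\big),\qquad R_x=F_x/F_0.$$

By (1),
$$E_m(v,w;g,g'):=\frac{\psi^v_{g,g'}(w-m)}{\psi^v_{g,g'}(w)}=\frac{[\frac12-w+v+n\pm g']_m\,[\frac12-w-v+n\pm g]_m}{[\frac12-w-v-n\pm g']_m\,[\frac12-w+v-n\pm g]_m}.\tag{8}$$
Let $w_j=u_j+N_j/4-h_{j-1}(0)$, and let $C^{(j)}_m$ be the coefficients of $\mu^{u_j}_{h_{j-1},h_j}$. Then
$$R_x(g)=\prod_{j=1}^M\ \sum_{m=0}^{x_j}C^{(j)}_m\,E_{X_{j-1}+m}(v_j,w_j;g_{j-1},g_j).\tag{9}$$
Each sum is a product of theta factors times a terminating ${}_{12}V_{11}$ series, which is a ${}_{10}\varphi_9$ when $p=0$.

Since $[a\pm g]=\phi_2(a)\phi_2(g)(\Lambda(a)-\Lambda(g))$, formulas (8) and (9) show that **$R_x$ is a rational function of $\Lambda(g_0),\dots,\Lambda(g_M)$.**

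### The measures

At site $j$ write $w=w_j$ and $\tilde w=\tilde w_j=w_j-2u_j-\frac12$. Given $v$ and $g$, define an average $\mathbb A_j^{v,g}$ over a variable $g'$ as follows.

In regime (F), sum over $g'=g+y-N/2$, $0\le y\le N$, with weights
$$\pi(y)=\frac{\psi^v_{g,g'}(w)\,\psi^{-v-1/2}_{g,g'}(\tilde w)}{\nu_y(v,g)\,K(w,\tilde w)}.\tag{10}$$

In regime (I), with $p>0$, put
$$\alpha=\big(\tfrac12+v+n+w,\ \tfrac12+v+n-w,\ n-v+\tilde w,\ n-v-\tilde w,\ g-\tfrac N2,\ -g-\tfrac N2\big),$$
so that $\sum\alpha_i=1$. Integrate over $z=q^{g'}$ against the density (5), with $t_1=pq^{\alpha_1}$ and $t_i=q^{\alpha_i}$ for $i>1$. For functions of total degree $X_M\le d$, use a contour that is also admissible after replacing $t_1,t_3$ by $q^{-d}t_1,q^{-d}t_3$. Such degree-dependent contours already occur in one variable [S2].

Now fix $s\in\{0,\dots,M\}$ and freeze $g_s$. The functional $\mathbb E_s$ averages from the two ends of the chain inwards:

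- over $g_j$ with $\mathbb A_j^{v_j,g_{j-1}}$, for $j=M,\dots,s+1$;
- then over $g_{j-1}$ with $\mathbb A_j^{-v_j,g_j}$, for $j=1,\dots,s$.

Each inner integral is taken at generic values of the remaining variables and continued meromorphically. In regime (F), $\mathbb E_s$ is a weighted sum over the finite set
$$\mathcal G_s=\{g:\ g_s\text{ fixed},\ g_j-g_{j-1}+N_j/2\in\{0,\dots,N_j\}\text{ for all }j\}.$$

The partner $\tilde R_x$ is $R_x$ with $u_j,v_j$ replaced by
$$\tilde u_j=-u_j-\tfrac12,\qquad \tilde v_j=\begin{cases}-v_j-\frac12,&j>s,\\ -v_j+\frac12,&j\le s.\end{cases}$$

### The difference operators

Suppose that $u_j+v_j=\gamma$ for all $j$. Put
$$W_l(t;a,b)=[a+b-N_l/2]\,[a-b+t].$$
For $0\le i<j\le M$ and $\epsilon\in\{+1,-1\}$, let $\delta=\gamma-\epsilon/2$. Let $e=i$ if $\epsilon=+1$, and $e=j$ if $\epsilon=-1$. Define
$$\begin{aligned}D^\epsilon_{ij}(\xi,\eta)f(g)=\sum_{\sigma,\tau}&\frac{[\xi\pm(\sigma_ig_i+\delta)]\,[\eta\pm(\sigma_jg_j-\delta)]}{\prod_{l=i}^j[2\sigma_lg_l]\ \prod_{i\le l\le j,\ l\ne e}[2\tau_l\hat g_l]}\\
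&\times\prod_{l=i+1}^jW_l(-2u_l;\sigma_{l-1}g_{l-1},\sigma_lg_l)\,W_l(2v_l;\tau_{l-1}\hat g_{l-1},\tau_l\hat g_l)\ \ f\big(g+\tfrac{\sigma+\tau}2\big).\end{aligned}\tag{11}$$
Here $\sigma,\tau$ have entries in $\{+1,-1\}$ at positions $i,\dots,j$ and zeros elsewhere. The sum is restricted by $\tau_e=-\sigma_e$, and $\hat g=g+\sigma/2$.

This operator involves at most $3^{j-i}$ shifts and does not shift $g_e$.

It also respects boundaries. Put $y_l=g_l-g_{l-1}+N_l/2$. A half-step that lowers $y_l$ carries the factor $[-y_l]$ from $W_l$, and one that raises $y_l$ carries $[y_l-N_l]$. So no term crosses from $y_l=0$ to $-1$, or from $y_l=N_l$ to $N_l+1$.

### Main theorem

**Theorem 1.**

**(a) Biorthogonality.** In regime (F), and in regime (I) with $p>0$, for every $s\in\{0,\dots,M\}$ and $x,x'\in\mathcal X$,
$$\mathbb E_s\big(R_x\tilde R_{x'}\big)=\frac{\delta_{x,x'}}{[2h_M(0)+1]_{2X_M}}\prod_{j=1}^M\frac{[1]_{x_j}[2h_{j-1}+1]_{x_j}[2h_{j-1}+x_j-N_j]_{x_j}}{[-N_j]_{x_j}}.$$

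For the remaining parts, assume $u_j+v_j=\gamma$ for all $j$.

**(b) Difference equations.** In both regimes, identically in $g$,
$$D^+_{iM}(h_i,h_M)F_x=0\quad(0\le i<M),\qquad D^-_{0j}(h_0,h_j)F_x=0\quad(0<j\le M).$$

**(c) Duality and recurrences.** Let a check accent denote the interchange $(u,h_0)\leftrightarrow(v,g_0)$. Put $g_j(y)=g_0+\sum_{i\le j}(y_i-N_i/2)$. For $x,y\in\mathcal X$,
$$\frac{F_x(g(y))}{F_0(g(0))}=\frac{\check F_y(h(x))}{\check F_0(h(0))}.$$
For $g=g(y)$, the $M$ operators $\check D^+_{iM}(g_i,g_M)$, acting on $h=h(x)$, annihilate $x\mapsto R_x(g)$. In regime (I) this holds identically in $g$.

**(d) Uniqueness.** In regime (F), fix $s$ and $x$. A function on $\mathcal G_s$ satisfies the $M$ equations of (b) with $i\ge s$ and $j\le s$ if and only if it is a multiple of $F_x$.

The operator (11) is bilinear in $\phi(\xi)$ and $\phi(\eta)$, where $\phi=(\phi_1,\phi_2)^T$. So the second family in (b) consists of GEVPs
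$$A_jF_x=\Lambda(h_j(x))\,B_jF_x,$$
with $A_j,B_j$ independent of $x$. The first family involves two spectral values, $\Lambda(h_i)$ and $\Lambda(h_M)$, as the equations of [GW] do.

In regime (F), part (a) is an identity between square matrices, so the dual biorthogonality follows too.

## 3. One-site lemmas

Put $c=(1+N)/2$ and $S(a)=G(a)G(1-a)$, so that $S(a+1)=-S(a)$. By definition of $K$,
$$G(c\pm z\pm t)=K(z,t)\,S(c-t\pm z).\tag{12}$$
Hence $K$ is symmetric up to a factor that is $1$-periodic in each variable.

**Lemma 2.** Let $h'=h+k-N/2$, $h''=h+k''-N/2$ and $\tilde u=-u-\frac12$.

1. $\mu^u_{h,h'}(K(z,\cdot))=\psi^u_{h,h'}(z)$.
2. $\mu^u_{h,h'}(\psi^{\tilde u}_{h,h''})=\delta_{k,k''}\,\nu_k(u,h)$.
3. Let $N\in\mathbb N$. The functions $\psi^v_{g,g'}$ with $y=g'-g+N/2\in\{0,\dots,N\}$ form a basis of $V_N$ when either $g$ or $g'$ is fixed. For fixed $g$,
$$K(z,t)=\sum_{y=0}^N\psi^v_{g,g'}(z)\,\psi^{-v-1/2}_{g,g'}(t)\big/\nu_y(v,g).\tag{13}$$

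*Proof.* 1. Put $a_1=\frac12+u-n+h$ and $a_2=\frac12+u-n-h$. By (1),
$$K(z,w-m)=[a_2-m\pm z]_N=[1-a_2\pm z]_m\,[a_2\pm z]_{N-k}\,[a_2+N-k\pm z]_{k-m}.$$
Apply (4) with $(a,b,c)=(a_1,1-a_2,a_2+N-k)$ and multiply by $[a_2\pm z]_{N-k}$. By (6), this expands $\psi^u_{h,h'}(z)$ in the functions $K(z,w-m)$, with coefficients
$$\frac{[1]_k\,[2h+k-N]_m[1+2u+\frac N2-m]_m[2u-\frac N2]_{k-m}[2h+1+m]_{k-m}}{[1]_m[1]_{k-m}\,[m-2w]_m[2w-k-m]_{k-m}[1+N-k]_k}.\tag{14}$$
This equals $C_m$, by (1) and the identity
$$[m-2w]_m[2w-k-m]_{k-m}=(-1)^{k-m}[m-2w]_{k+1}/[2m-2w].$$

2. By (6),
$$\psi^{\tilde u}_{h,h''}(w-m)=[-m]_{k''}[m-2w]_{k''}[-2h-m]_{N-k''}[m-2u-\tfrac N2]_{N-k''}.$$
This vanishes for $m<k''$, which settles the case $k<k''$. If $k=k''$, only $m=k$ contributes, and (14) gives $\nu_k(u,h)$.

By part 1 and (12), the left side is a multiple of $\mu^{\tilde u}_{h,h''}(\psi^u_{h,h'})$. For $k>k''$ this vanishes by the first case.

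3. The $N+1$ functions lie in $V_N$ by (6). For fixed $g$, part 2 supplies a dual basis. For fixed $g'$, use $\psi^v_{g,g'}=\psi^{-v}_{g',g}$, which follows from (1) and (6).

For (13), expand $K(z,\cdot)\in V_N$ in the basis $\psi^{-v-1/2}_{g,g'}$ and use parts 1 and 2. ∎

Define
$$L(\xi,\eta)f(z)=\frac{A(z)f(z+\frac12)-A(-z)f(z-\frac12)}{[2z]},\qquad A(z)=[z-u-n\pm\xi]\,[z+u-n\pm\eta].$$

**Lemma 3.** Let $\sigma,\tau\in\{+1,-1\}$ and abbreviate $\psi^v_{\sigma\tau}=\psi^v_{g+\sigma/2,\,g'+\tau/2}$. With $\delta=u+v$,
$$\mu^u_{h,h'}\circ L(h,h')=0,\tag{15}$$
$$L(\sigma g-\delta,\tau g'+\delta)\,\psi^v_{g,g'}=-[2\delta]\,W(-2u;\sigma g,\tau g')\,\psi^v_{\sigma\tau},\tag{16}$$
$$L(h,\eta)\,\psi^{-u}_{h,h'}=[2u-\tfrac N2]\,[\eta\pm h']\,\psi^{-u-1/2}_{h,h'},\tag{17}$$
$$\psi^{v-1/2}_{g,g'}=\sum_\tau\frac{W(2v;\sigma g,\tau g')}{[2v+\frac N2][2\tau g']}\psi^v_{\sigma\tau},\qquad \psi^{v+1/2}_{g,g'}=\sum_\sigma\frac{W(2v;\sigma g,\tau g')}{[2v-\frac N2][2\sigma g]}\psi^v_{\sigma\tau}.\tag{18}$$
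In (18), the sign that is not summed may be chosen freely.

*Proof.* For (15), take $(\xi,\eta)=(h,h')$ and $z_m=w-m$. Then
$$A(z_m)=[m][2h+m][m+h-2u\pm h'],\qquad A(-z_m)=[m-2w][m-2u-\tfrac N2][m+h-\tfrac N2\pm h'].$$
Thus $A(z_0)=A(-z_k)=0$. By (7),
$$C_{m+1}A(z_{m+1})/[2z_{m+1}]=C_mA(-z_m)/[2z_m].$$
So the sum defining $\mu(Lf)$ telescopes to zero.

For (16), the functional equation of $G$ gives
$$\psi^v_{g,g'}(z+\tfrac12)=\frac{[v+n-\tau g'+z]\,[v-n+\sigma g-z]}{[v+n+\tau g'-z]\,[v-n-\sigma g+z]}\,\psi^v_{\sigma\tau}(z).$$
Hence $A(z)\psi^v_{g,g'}(z+\frac12)=\psi^v_{\sigma\tau}(z)\prod_{i=1}^4[a_i+z]$, where
$$(a_i)=(v+n-\tau g',\ n-v-\sigma g,\ \sigma g-u-n-\delta,\ \tau g'+u-n+\delta).$$
These numbers sum to zero, and $\psi$ is even in $z$. Now apply (3).

For (17), use
$$\psi^{-u}_{h,h'}(z+\tfrac12)=\frac{[z-u+n\pm h']}{[z-u-n\pm h]}\,\psi^{-u-1/2}_{h,h'}(z),$$
and apply (3) with $(a_i)=(u-n+\eta,\ u-n-\eta,\ n-u+h',\ n-u-h')$.

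For (18), note that
$$\frac{\psi^v_{\sigma\tau}}{\psi^{v-1/2}_{g,g'}}=\frac{[v+n+\tau g'\pm z]}{[v-n+\sigma g\pm z]},\qquad \frac{\psi^v_{\sigma\tau}}{\psi^{v+1/2}_{g,g'}}=\frac{[v-n-\sigma g\pm z]}{[v+n-\tau g'\pm z]}.$$
By (2),
$$[a\pm z]=\sum_{\rho\in\{+1,-1\}}\frac{[a\pm b_{-\rho}]}{[b_\rho\pm b_{-\rho}]}\,[b_\rho\pm z].$$
Take $(a,b_\rho)=(v-n+\sigma g,\ v+n+\rho g')$ for the first formula, and $(v+n-\tau g',\ v-n-\rho g)$ for the second. ∎

**Corollary 4.** Let $N$ be a positive integer. The operators $L(\xi,\eta)$ preserve $V_N$. On $V_N$, the left kernel of $L(h,h')$ is spanned by $\mu^u_{h,h'}\neq0$. For generic $\zeta$, both $L(h,\zeta)$ and $L(\zeta,h')$ are invertible on $V_N$.

*Proof.* By (17) and Lemma 2(3), $L(h,\eta)$ is diagonal with respect to two bases of $V_N$. So it preserves $V_N$ for generic $h$, and hence for all $h$. It is invertible for generic $\eta$ and has corank one for $\eta=h'$. Lemma 2(2) and (15) identify the left kernel. Finally, $L$ is unchanged under $(u,\xi,\eta)\mapsto(-u,\eta,\xi)$, which handles $L(\zeta,h')$. ∎

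## 4. Biorthogonality

The key fact is that the following moments do not depend on $g$.

**Lemma 5.** For $m,m'\in\mathbb N$, with $m,m'\le d$ in regime (I),
$$\mathbb A^{v,g}\Big(E_m(v,w;g,g')\,E_{m'}(-v-\tfrac12,\tilde w;g,g')\Big)=\frac{K(w-m,\tilde w-m')}{K(w,\tilde w)}.$$

*Proof.* In regime (F) this is (13) at $(z,t)=(w-m,\tilde w-m')$.

In regime (I), put $(m_1,\dots,m_6)=(-m,m,-m',m',0,0)$ and apply (5) with $t_i$ replaced by $t_iq^{m_i}$. We claim that this gives
$$\mathbb A^{v,g}\prod_i[\alpha_i\pm g']_{m_i}=\prod_{i<j}[\alpha_i+\alpha_j]_{m_i+m_j}.\tag{19}$$
Only signs and powers of $q$ need checking. Put $Q(a)=a^2-a$. For integer $k$,
$$\Gamma(tq^k)/\Gamma(t)=\varepsilon^kq^{\varepsilon(Q(a+k)-Q(a))/4}[a]_k,$$
where $\varepsilon=1$ if $t=q^a$, and $\varepsilon=-1$ if $t=pq^a$.

Take $\varepsilon_1=-1$ and $\varepsilon_i=1$ for $i>1$. The signs cancel in pairs on the left of (19), and multiply to $(-1)^{4m_1}=1$ on the right. The powers of $q$ agree because
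$$\sum_{i<j}\varepsilon_i\varepsilon_jQ(\alpha_i+\alpha_j)=2\sum_i\varepsilon_iQ(\alpha_i)\qquad\text{whenever }\sum_i\alpha_i=1.$$
Indeed, both sides equal $2\sum_i\varepsilon_i\alpha_i^2+4\alpha_1-2$. This proves (19).

By the definition of $\psi$, the function being averaged is
$$\prod_{i=1}^4\frac{[\alpha_i\pm g']_{m_i}}{[\alpha_i+\alpha_5]_{m_i}[\alpha_i+\alpha_6]_{m_i}}.$$
By (19), its average is
$$\prod_{i=1,2}\ \prod_{j=3,4}[\alpha_i+\alpha_j]_{m_i+m_j}=\frac{G(c\pm(w-m)\pm(\tilde w-m'))}{G(c\pm w\pm\tilde w)}.$$
Now use (12). ∎

**Proof of Theorem 1(a).** Write $h'_j=h_j(x')$ and consider the two site-$j$ factors of $R_x\tilde R_{x'}$ in (9). For $j>s$, Lemma 5 and Lemma 2(1) show that the average of their product over $g_j$ is
$$I_j=\mu^{u_j}_{h_{j-1},h_j}\big(\psi^{\tilde u_j}_{h'_{j-1},h'_j}\big)\big/K(w_j,\tilde w_j).$$
For $j\le s$, the average over $g_{j-1}$ has the same value. This is because (8) is invariant under $(v,g,g')\mapsto(-v,g',g)$, and $-\tilde v_j=-(-v_j)-\frac12$.

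Each $I_j$ is independent of $g$. Averaging from the ends inwards therefore gives $\mathbb E_s(R_x\tilde R_{x'})=\prod_jI_j$.

If $x\ne x'$, take the first $j$ with $x_j\ne x'_j$. Then $h_{j-1}=h'_{j-1}$, so $I_j=0$ by Lemma 2(2).

If $x=x'$, use $K(w_j,\tilde w_j)=[-2h_{j-1}(0)]_{N_j}[-2u_j-N_j/2]_{N_j}$. Lemma 2(2) and (1) give
$$I_j=\frac{[1]_{x_j}[2h_{j-1}+1]_{x_j}[2h_{j-1}+x_j-N_j]_{x_j}}{[-N_j]_{x_j}}\cdot\frac{[2h_{j-1}(0)+1]_{2X_{j-1}}}{[2h_j(0)+1]_{2X_j}}.$$
The last quotient telescopes over $j$. ∎

## 5. Bispectrality and uniqueness

Let $L_l$ be the operator $L$ with parameters $N_l,u_l$, acting on a variable $z_l$. Write $L_l(\xi,\eta)=\phi(\xi)^T\mathbf L_l\,\phi(\eta)$, where $\mathbf L_l$ is a $2\times2$ matrix of operators. Define
$$T_{ij}(\xi,\eta)=\phi(\xi)^T\,\mathbf L_{i+1}J\,\mathbf L_{i+2}J\cdots J\,\mathbf L_j\,\phi(\eta),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
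We have $\phi(\zeta)\phi(\zeta')^T-\phi(\zeta')\phi(\zeta)^T=[\zeta\pm\zeta']J$. Hence, for $i<l<j$,
$$[\zeta\pm\zeta']\,T_{ij}(\xi,\eta)=T_{il}(\xi,\zeta)T_{lj}(\zeta',\eta)-T_{il}(\xi,\zeta')T_{lj}(\zeta,\eta).\tag{20}$$

Put
$$\mu_l=\mu^{u_l}_{h_{l-1},h_l},\qquad \mu_{ij}=\mu_{i+1}\otimes\dots\otimes\mu_j,\qquad \Psi^v_{ij}(g)=\prod_{l=i+1}^j\psi^{v_l}_{g_{l-1},g_l}(z_l).$$
Thus $F_x(g)=\mu_{0M}(\Psi^v_{0M}(g))$.

**Proof of Theorem 1(b).**

*Step 1: a null functional.* We claim that
$$\mu_{ij}\circ T_{ij}(h_i,h_j)=0.\tag{21}$$
For $j=i+1$ this is (15). Otherwise, take $\zeta=h_l$ and $\zeta'$ generic in (20). By induction on $j-i$, both terms on the right are annihilated by $\mu_{ij}$.

*Step 2: transfer to the variables $g$.* For $f\in V_1$ and a scalar $a$, formula (2) gives
$$f(\eta)=\sum_{\sigma}\frac{[\eta\pm(\sigma a-\delta)]}{[2\sigma a][2\delta]}f(\sigma a+\delta),\qquad f(\xi)=-\sum_{\sigma}\frac{[\xi\pm(\sigma a+\delta)]}{[2\sigma a][2\delta]}f(\sigma a-\delta).$$
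Apply the first formula to the argument $\eta$ of $T_{ij}$, with $a=g_j$. Apply the second to the argument $\xi$, with $a=g_i$. At each interior index $l$, apply (20) with $(\zeta,\zeta')=(g_l+\delta,g_l-\delta)$. Since $\phi$ is even, the result is
$$T_{ij}(\xi,\eta)=-\sum_\sigma\frac{[\xi\pm(\sigma_ig_i+\delta)]\,[\eta\pm(\sigma_jg_j-\delta)]}{[2\delta]^{j-i+1}\prod_{l=i}^j[2\sigma_lg_l]}\prod_{l=i+1}^jL_l(\sigma_{l-1}g_{l-1}-\delta,\ \sigma_lg_l+\delta).$$

Take $\delta=\gamma-\epsilon/2$ and apply this operator to $\Psi^{v-\epsilon/2}_{ij}(g)$. We have $u_l+(v_l-\epsilon/2)=\delta$ at every site, so (16) applies at every site. This is where the hypothesis $u_l+v_l=\gamma$ is used. The product of the $L_l$ yields
$$(-[2\delta])^{j-i}\prod_{l=i+1}^jW_l(-2u_l;\sigma_{l-1}g_{l-1},\sigma_lg_l)\ \Psi^{v-\epsilon/2}_{ij}(\hat g).$$

Next we restore both $v$ and $g_e$ using (18).

- If $\epsilon=+1$, apply the first formula at site $i+1$ with left sign $\tau_i=-\sigma_i$, summing over $\tau_{i+1}$. Then apply it at site $i+2$ with left sign $\tau_{i+1}$, and so on.
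- If $\epsilon=-1$, apply the second formula from right to left, starting with $\tau_j=-\sigma_j$.

Comparing with (11), we obtain
$$T_{ij}(\xi,\eta)\,\Psi^{v-\epsilon/2}_{ij}(g)=\frac{(-1)^{j-i+1}}{[2\delta]\prod_{l=i+1}^j[2v_l+\epsilon N_l/2]}\ D^\epsilon_{ij}(\xi,\eta)\,\Psi^v_{ij}(g).\tag{22}$$
Here $T$ acts on $z$ and $D$ acts on $g$.

*Step 3.* Put $(\xi,\eta)=(h_i,h_j)$ in (22) and apply $\mu_{ij}$. By (21), $D^\epsilon_{ij}(h_i,h_j)$ annihilates the product of the factors of $F_x$ at sites $i+1,\dots,j$.

The operator $D^+_{iM}$ shifts only $g_{i+1},\dots,g_M$, and $D^-_{0j}$ shifts only $g_0,\dots,g_{j-1}$. In each case the remaining factors of $F_x$ are unaffected. ∎

**Proof of Theorem 1(c).** By Lemma 2(1),
$$F_x(g(y))=\prod_j\big(\mu^{u_j}_{h_{j-1},h_j}\otimes\mu^{v_j}_{g_{j-1},g_j}\big)(K).$$
At site $j$, all evaluation points lie in one coset of $\mathbb Z^2$, independent of $x$ and $y$. By (12), $K(z,t)/K(t,z)$ is constant on that coset. This proves the duality.

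Applying (b) to $\check F_y$ now gives the recurrences at $g=g(y)$. They involve only degrees in $\mathcal X$, by the boundary property of (11).

In regime (I), divide the left side of a recurrence by $\phi_2(g_i)\phi_2(g_M)$. It becomes a rational function of $\Lambda(g_0),\dots,\Lambda(g_M)$ that vanishes at $g(y)$ for generic $g_0$ and all $y\in\mathbb N^M$. For fixed $g_0,\dots,g_{j-1}$, the coordinate $\Lambda(g_j)$ takes infinitely many values. These points are therefore Zariski dense, and the rational function is zero. ∎

**Proof of Theorem 1(d).** By Lemma 2(3), applied outwards from $s$, the vectors $\Psi^v_{0M}(g)$ with $g\in\mathcal G_s$ form a basis of $\bigotimes_jV_{N_j}$. The same holds after shifting any of the $v_j$ by a half-integer.

So any function on $\mathcal G_s$ has the form $f(g)=\lambda(\Psi^v_{0M}(g))$ for a unique linear functional $\lambda$. By (22), the equations for $f$ are equivalent to
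$$\lambda\circ T_{iM}(h_i,h_M)=0\quad(s\le i<M),\qquad \lambda\circ T_{0j}(h_0,h_j)=0\quad(0<j\le s).$$

We prove two statements by downward induction on $i$, for $s\le i<M$:

1. $\lambda=\lambda_i\otimes\mu_{iM}$ for some functional $\lambda_i$ on the first $i$ sites.
2. $\mu_{iM}\circ T_{iM}(\zeta,h_M)\ne0$ for generic $\zeta$.

For $i=M-1$, both follow from Corollary 4. Assume them for $i+1$. By (20) and (21), every functional $\lambda'$ on the first $i+1$ sites satisfies
$$[h_{i+1}\pm\zeta]\,(\lambda'\otimes\mu_{i+1,M})\circ T_{iM}(\xi,h_M)=\big(\lambda'\circ L_{i+1}(\xi,h_{i+1})\big)\otimes\big(\mu_{i+1,M}\circ T_{i+1,M}(\zeta,h_M)\big).$$
Taking $\lambda'=\lambda_{i+1}$ and $\xi=h_i$ gives $\lambda_{i+1}\circ L_{i+1}(h_i,h_{i+1})=0$. Corollary 4 then gives statement 1. Taking $\lambda'=\mu_{0,i+1}$ and $\xi$ generic gives statement 2, because $L_{i+1}(\xi,h_{i+1})$ is invertible.

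Thus $\lambda=\lambda_s\otimes\mu_{sM}$. The mirror-image induction, using $T_{0j}$ and the invertibility of $L_j(h_{j-1},\zeta)$, shows that $\lambda_s$ is a multiple of $\mu_{0s}$. Hence $f$ is a multiple of $F_x$. The converse is (b). ∎

## 6. A positive measure

The weights (10) are complex in general. As in [GW], there is a subfamily that is orthogonal for a positive measure. Write $p=q^\omega$ and $\varpi=2\pi i/\log q$.

**Proposition 6.** In regime (F) with $s=0$, suppose that
$$\omega>\max_jN_j,\qquad h_0,g_0\in\mathbb R+\tfrac\varpi4,\qquad \operatorname{Re}u_j=\tfrac{\omega-1}4,\qquad \operatorname{Re}v_j=-\tfrac{\omega+1}4.$$
Then $\mathbb E_0$ is a probability measure, and the $R_x$ form an orthogonal basis of its $L^2$ space.

*Proof.* We have $\overline{[a]}=[\bar a]$, $[a+\varpi]=-[a]$ and $[a+\omega]=-q^{-a-\omega/2}[a]$. At each site,
$$\tilde u=\bar u-\tfrac\omega2,\qquad \tilde v=\bar v+\tfrac\omega2,\qquad h=\bar h+\tfrac\varpi2,\qquad g=\bar g+\tfrac\varpi2.$$
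Substituting in (6) and (7), and using $q^{-2\bar g}<0$, gives
$$\psi^{\tilde v}_{g,g'}(\tilde w-m)=\kappa\,(-1)^yr_y\,q^{-Nm}\,\overline{\psi^v_{g,g'}(w-m)},\qquad \tilde C_m/\tilde C_0=q^{Nm}\,\overline{C_m/C_0}.$$
Here $r_y>0$ is independent of $m$, and $\kappa\ne0$ is independent of $y$ and $m$. By (9), $\tilde R_x$ is a nonzero constant multiple of $\overline{R_x}$ on $\mathcal G_0$.

Next, $[k]>0$ for $0<k<\omega$, and the phase of $[2g+r]$ does not depend on $r\in\mathbb R$. So the phase of $(-1)^y\nu_y(v,g)$ does not depend on $y$. The weights (10) therefore have a common phase. They sum to $1$ by Lemma 5, so they are positive. Now apply Theorem 1(a). ∎

## 7. The earlier families as limits

**Proposition 7.** Let $p=0$ and $v_j=\gamma-u_j$, and let all $u_j\to-\infty$. Then $R_x$ converges. Up to a nonzero factor independent of $g$, the limit equals each of the following.

1. At $g=g(y)$: the multivariate function of [GW] at $(x,y)$, divided by its value at $(0,y)$. This covers both their compact and non-compact cases.
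2. The Gasper–Rahman polynomial in $q^{g_j}+q^{-g_j}$, $0\le j<M$, divided by a function of $x$ and the parameter $g_M$.

*Proof.* Put $z_j=q^{g_j}$ and $\beta_j=\frac12+h_j(0)-\gamma$. For $p=0$ we have $[a]=q^{-a/2}(1-q^a)$, so $[a]\sim q^{-a/2}$ as $a\to+\infty$.

The coefficient $C_0$ has a finite nonzero limit. The $u$-dependent part of $C_m/C_0$ tends to $q^{mN/2}$, and that of $E_m$ tends to $q^{-mN/2}$. Hence (9) tends to a nonzero constant times
$$\prod_{j=1}^M\frac{(q^{\beta_{j-1}}z_{j-1}^{\pm1};q)_{X_{j-1}}}{(q^{\beta_j}z_j^{\pm1};q)_{X_{j-1}}}\ {}_4\varphi_3\!\left(\begin{matrix}q^{-x_j},\ q^{2h_{j-1}+x_j-N_j},\ q^{\beta_{j-1}+X_{j-1}}z_{j-1}^{\pm1}\\ q^{2h_{j-1}+1},\ q^{\beta_j+X_{j-1}}z_j^{\pm1}\end{matrix};q,q\right).\tag{23}$$

1. Our $q$ is the $q^2$ of [GW]. By [GW, Lemma 2.1], their $j$-th factor is, up to a factor independent of $y$,
$$\frac{(abcdq^{y_j},\,bdq^{-y_j}/c;q)_\infty}{(bcd,\,bd/c;q)_\infty}\ {}_4\varphi_3\!\left(\begin{matrix}q^{-x_j},\ ab^2q^{x_j},\ bcd,\ bd/c\\ b^2q,\ bdq^{-y_j}/c,\ abcdq^{y_j}\end{matrix};q,q\right),$$
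with $(a,b,c,d)=(q^{-N_j},q^{h_{j-1}},q^{g_{j-1}},q^{1/2-\gamma})$.

In terms of their parameters $s,t,v,k_j$, take $\gamma=v/2$. In the compact case take $(q^{h_0},q^{g_0})=(iq^{s/2},iq^{t/2})$. In the non-compact case take $(q^{h_0},q^{g_0})=(q^{s/2},q^{t/2})$ and $N_j=-k_j$.

The series is the one in (23). Dividing the prefactor by its value at $x=0$ gives the prefactor in (23).

2. The prefactors in (23) combine to
$$\prod_j(q^{\beta_j+X_{j-1}}z_j^{\pm1};q)_{x_j}\Big/(q^{\beta_M}z_M^{\pm1};q)_{X_M}.$$
Let $P_k(z;a,b,c,d)$ denote the Askey–Wilson polynomial. Then (23) is a constant times
$$\frac1{(q^{\beta_M}z_M^{\pm1};q)_{X_M}}\prod_{j=1}^MP_{x_j}\big(z_{j-1};\ q^{\frac12+h_{j-1}-\gamma},\ q^{\frac12+h_{j-1}+\gamma},\ q^{-N_j/2}z_j,\ q^{-N_j/2}/z_j\big).$$
This nested product is the polynomial of [GR]. ∎
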